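\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\df}{\colon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\op}{{\rm op}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bil}[1]{\langle #1\rangle}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\irr}{Irr}
\DeclareMathOperator{\pdim}{proj.dim}
\DeclareMathOperator{\idim}{inj.dim}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
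\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Coker}{Cok}

\begin{document}

\title{Generic and pointwise $\tau$-symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the generically $\tau$-regular components of a finite-dimensional algebra are exactly its generically $\tau^-$-regular components. Pfeifer asked whether the $\tau$-regular and the $\tau^-$-regular modules must then coincide. We prove that they do for all $E$-tame selfinjective algebras, and hence for all tame selfinjective algebras. For an arbitrary selfinjective algebra, we prove it for the modules all of whose direct powers are regular. We also obtain a partial answer for arbitrary algebras. The unrestricted question remains open.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
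\numberwithin{equation}{section}
\tableofcontents
\parskip2mm

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}\label{sec:1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We work over an algebraically closed field $K$. Let $A = KQ/I$ be a finite-dimensional algebra, given by a quiver with vertices $1,\ldots,n$ and an admissible ideal. Modules are finite-dimensional left modules.

\subsection{$\tau$-regular modules}
For $M \in \md(A)$, put
$$
E(M) := \dim \Hom_A(M,\tau M)
\text{\quad and \quad}
E^-(M) := \dim \Hom_A(\tau^- M,M),
$$
where $\tau$ is the Auslander-Reiten translation. Let $c(M)$ be the local dimension of the module variety at $M$ minus the dimension of the orbit of $M$. Both $E(M)$ and $E^-(M)$ are upper bounds for $c(M)$. One calls $M$ \emph{$\tau$-regular} if $c(M) = E(M)$, and \emph{$\tau^-$-regular} if $c(M) = E^-(M)$, see \cite{BS25}.

The irreducible components of module varieties which contain a $\tau$-regular module are \emph{generically $\tau$-regular}. They form a set $\irr^\tau(A)$, and $\irr^{\tau^-}(A)$ is defined dually. These components index the generic bases of cluster algebras \cite{GLS12,P13}.

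\subsection{Pfeifer's question}
Bobi\'nski and Schr\"oer \cite{BS26b} compare the following conditions:
\begin{itemize}\itemsep2mm
\item[(S1)] $E(M) = E^-(M)$ for every module $M$;
\item[(S2)] a module is $\tau$-regular if and only if it is $\tau^-$-regular;
\item[(S3)] $\irr^\tau(A) = \irr^{\tau^-}(A)$.
\end{itemize}
Each of them implies the next one. Whether (S3) implies (S2) is listed as an open problem in \cite[Section~1.4]{BS26b}, where the question is attributed to Pfeifer. The difficulty is that (S3) concerns only general points of components, whereas (S2) also concerns special points.

For monomial algebras and for algebras of finite global dimension, it is shown in \cite{BS25,BS26b} that (S3) implies (S1), and therefore (S2). This route is not available for selfinjective algebras. By \cite[Corollary~6.1]{BHS26}, such an algebra satisfies (S1) precisely when $\Omega^4(S) \cong \nu^{-1}(S)$ for all non-projective simple modules $S$. Here $\Omega$ is the syzygy functor and $\nu$ is the Nakayama functor. Under (S3), the simple modules need not be periodic at all.

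\subsection{Main results}

\begin{Thm}\label{thm:main1}
Let $A$ be a selfinjective algebra satisfying {\rm (S3)}. For $M \in \md(A)$, the following are equivalent:
\begin{itemize}\itemsep2mm
\item[(i)] $M^t$ is $\tau$-regular for all $t \ge 1$;
\item[(ii)] $M^t$ is $\tau^-$-regular for all $t \ge 1$;
\item[(iii)] There is an ideal $J$ of $A$ with $J \otimes_A M = 0$ and $\Hom_A(J,M) = 0$ such that $\pdim_{A/J}(M) \le 1$ and $\idim_{A/J}(M) \le 1$.
\end{itemize}
\end{Thm}

We say that $A$ has \emph{additive maximal ranks} if $f^{\oplus t}$ has maximal rank in $\Hom_A(P_1^t,P_0^t)$ whenever $P_0,P_1$ are projective and $f$ has maximal rank in $\Hom_A(P_1,P_0)$. This property is studied in \cite{BS26a}. It holds for all $E$-tame algebras, and in particular for all tame algebras, see Section~\ref{subsec:tame}.

\begin{Cor}\label{cor:main2}
Let $A$ be a selfinjective algebra with additive maximal ranks, for instance a tame selfinjective algebra. Then {\rm (S2)} and {\rm (S3)} are equivalent.
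\end{Cor}

The proof rests on a periodicity theorem, in which certain factor algebras take the place of the simple modules. To each $\delta \in \Z^n$ we attach an ideal $J(\delta)$. It is the annihilator of the cokernel of a general projective presentation of weight $t\delta$, for $t$ sufficiently divisible.

\begin{Thm}\label{thm:main3}
Assume {\rm (S3)}, and let $B = A/J(\delta)$. Then the following hold:
\begin{itemize}\itemsep2mm
\item[(i)] $\idim({}_BB) \le 2$ and $\idim(B_B) \le 2$;
\item[(ii)] If $A$ is selfinjective, then $\Omega^4(B) \cong \nu^{-1}(B)$ and $\Omega^4(DB) \cong \nu^{-1}(DB)$ in $\underline{\md}(A)$.
\end{itemize}
\end{Thm}

Without selfinjectivity we obtain the following.

\begin{Thm}\label{thm:main4}
Assume {\rm (S3)}. Let $M$ be a $\tau$-regular module in $\cZ \in \irr^\tau(A)$ such that
$$
\Hom_A(M,\tau M') = 0 = \Hom_A(M',\tau M)
$$
for general $M' \in \cZ$. Then $M$ is $\tau^-$-regular.
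\end{Thm}

\begin{Rem}
These results do not settle Pfeifer's question in full. We do not know whether (S3) forces maximal ranks to be additive, nor whether Theorem~\ref{thm:main1} extends to algebras which are not selfinjective.
\end{Rem}

\noindent{\bf Example}:
Let $A_0$ be a connected, non-semisimple, selfinjective algebra satisfying (S1). Put $R := K[x]/(x^2)$ and $A := R \otimes_K A_0$. The simple $A$-modules have unbounded Betti numbers, so (S1) fails for $A$.

On the other hand, (S3) holds. A general map between projective $A$-modules is $f_0 + xf_1$ with $f_0$ of maximal rank. Then $f_1(\Ker f_0) \subseteq \Ima f_0$, so the map has rank $2\rk(f_0)$ and its cokernel $M$ is free over $R$. The minimal injective presentation of $M$ therefore has the form $g_0 + xg_1$, where $g_0$ is the minimal injective presentation of the $\tau^-$-regular $A_0$-module $\Coker(f_0)$. Its rank is $2\rk(g_0)$, which is maximal. Thus $M$ is $\tau^-$-regular by Proposition~\ref{prop:BS}, and (S3) follows by duality.

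\subsection{Conventions}
We write $D := \Hom_K(-,K)$ and $\hom_A(X,Y) := \dim\Hom_A(X,Y)$. The idempotent and the simple, projective and injective modules at a vertex $i$ are $e_i$, $S(i)$, $P(i)$ and $I(i)$. Ideals are two-sided.

A statement holds for a \emph{general} element of an irreducible variety if it holds on a dense open subset. It holds for \emph{sufficiently divisible} $t$ if it holds for all positive multiples of some integer.

Condition (S3) holds for $A$ if and only if it holds for $A^\op$. We may therefore dualize each result.

\subsection{Organization of the article}
Section~\ref{sec:2} collects the known results that we use. The ideals $J(\delta)$ are constructed in Section~\ref{sec:3}. Section~\ref{sec:4} shows that under (S3) they also control injective presentations, which gives Theorem~\ref{thm:main3}(i). Section~\ref{sec:5} proves Theorem~\ref{thm:main3}(ii) (= Theorem~\ref{thm:periodic}). Theorem~\ref{thm:main1} and Corollary~\ref{cor:main2} are deduced in Section~\ref{sec:6}, and Theorem~\ref{thm:main4} in Section~\ref{sec:7}.

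%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Known results on general presentations}\label{sec:2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Presentations of maximal rank}
A \emph{presentation} is a homomorphism $f\df P_1 \to P_0$ between projective modules. Its \emph{weight} is
$$
\delta = [P_0] - [P_1] \in K_0(\proj A) = \Z^n.
$$
The class of $A$ is $\one := (1,\ldots,1)$. For a module $X$, put
$$
\bil{\delta,X} := \sum_{i} \delta_i\,[X:S(i)] = \hom_A(P_0,X) - \hom_A(P_1,X).
$$
Let $E(f,X)$ be the cokernel of $\Hom_A(f,X)$. The dimension of $E(f,\Coker(g))$ is upper semicontinuous in the pair $(f,g)$.

Every presentation $f$ is the direct sum of a minimal presentation of $M = \Coker(f)$, an isomorphism, and a map $P \to 0$. In this situation we have, see \cite{DF15},
\begin{equation}\label{eq:E}
\dim E(f,X) = \hom_A(X,\tau M) + \hom_A(P,X).
\end{equation}
If $f$ has maximal rank, then $\Hom_A(P,M) = 0$. Indeed, a non-zero map $P \to M$ could be lifted to $P_0$ and would increase the rank.

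\begin{Prop}[\cite{BS25}]\label{prop:BS}
The following hold:
\begin{itemize}\itemsep2mm
\item[(i)] The cokernel of a presentation of maximal rank is $\tau$-regular. The minimal presentation of a $\tau$-regular module has maximal rank.
\item[(ii)] The $\tau$-regular modules form an open subset of each module variety. Each of them lies on exactly one irreducible component.
\item[(iii)] If {\rm (S3)} holds, then $A/AeA$ is $1$-Iwanaga-Gorenstein for every idempotent $e$.
\end{itemize}
\end{Prop}

\begin{Prop}[\cite{DF15,P13}]\label{prop:DF}
Let $P_0,P_1$ be projective, and let $\delta = [P_0]-[P_1]$.
\begin{itemize}\itemsep2mm
\item[(i)] The cokernels of the maps of maximal rank in $\Hom_A(P_1,P_0)$ form a dense open subset of a component $\cZ_\delta \in \irr^\tau(A)$, which depends only on $\delta$. Under $f \mapsto \Coker(f)$, general maps correspond to general modules in $\cZ_\delta$, and conversely.
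\item[(ii)] The two terms of the minimal presentation of a general module in $\cZ_\delta$ have no non-zero common direct summand.
\item[(iii)] Suppose that $E(f,\Coker(g)) = 0$ for some $f,g \in \Hom_A(P_1,P_0)$. Then a general map $P_1^t \to P_0^t$ is isomorphic to a direct sum of $t$ maps $P_1 \to P_0$.
\end{itemize}
\end{Prop}

A general module in $\cZ_\delta$ is also called a \emph{general module of weight $\delta$}.

The next result is due to Fei \cite{F23}. For arbitrary characteristic it follows from the description of the numerical torsion classes in \cite[Section~4]{AI24}.

\begin{Prop}\label{prop:Fei}
Let $\delta \in \Z^n$ and $N \in \md(A)$. For sufficiently divisible $t$, a general module $M$ of weight $t\delta$ satisfies
$$
\hom_A(M,N) = t \cdot \max\{ \bil{\delta,U} \mid U \text{ is a submodule of } N \}.
$$
\end{Prop}

\subsection{$E$-tame algebras}\label{subsec:tame}
The algebra $A$ is \emph{$E$-tame} if the hypothesis of Proposition~\ref{prop:DF}(iii) is satisfied for all $P_0$ and $P_1$. That proposition shows that $E$-tame algebras have additive maximal ranks. Representation-finite and tame algebras are $E$-tame, see \cite{PY23,AI24}.

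\subsection{The difference of the two $E$-invariants}

\begin{Lem}[{\cite[Corollary~3.7 and the proof of Theorem~4.1]{BHS26}}]\label{lem:defect}
For $X \in \md(A)$, we have
$$
E(X) - E^-(X) = \sum_i [X:S(i)]\,\bigl(\hom_A(X,I(i)/S(i)) - \hom_A(\rad P(i),X)\bigr).
$$
Moreover, $\hom_A(\rad P(i),X) - \hom_A(X,\tau \rad P(i))$ depends only on the dimension vector of $X$.
\end{Lem}

Consequently, $E(X)-E^-(X)$ is determined by the numbers $\hom_A(X,N)$, where $N$ runs through the modules
\begin{equation}\label{eq:test}
I(i), \qquad I(i)/S(i), \qquad \tau \rad P(i) \qquad\quad (1 \le i \le n).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The ideal of a weight}\label{sec:3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $A$ is arbitrary. Bobi\'nski and Schr\"oer \cite{BS26a} relate the additivity of maximal ranks to a reduction to projective dimension at most one. We need a version of this in which the ideal is explicit.

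\subsection{Adapted presentations}

\begin{Def}
Let $J$ be an ideal of $A$, and let $B := A/J$. A presentation $f$ is \emph{$J$-adapted} if $B \otimes_A f$ is injective and $J \otimes_A f$ is surjective. We put
\begin{align*}
\cP(J) &:= \{ M \in \md(A) \mid J \otimes_A M = 0,\ \pdim_B(M) \le 1 \},
\\
\cI(J) &:= \{ M \in \md(A) \mid \Hom_A(J,M) = 0,\ \idim_B(M) \le 1 \}.
\end{align*}
\end{Def}

In both cases the first condition implies $JM = 0$, so the second one makes sense. The duality $D$ identifies $\cI(J)$ with the class $\cP(J)$ for $A^\op$.

\begin{Lem}\label{lem:bound}
A presentation $f$ of weight $\delta$ satisfies $\dim\Coker(f) \ge \bil{\delta,DB}$. Equality holds if and only if $f$ is $J$-adapted.
\end{Lem}

\begin{proof}
We have
$$
\dim \Coker(f) \ge \dim\Coker(B \otimes f) \ge \dim (B \otimes P_0) - \dim (B \otimes P_1) = \bil{\delta,DB}.
$$
The second inequality is an equality exactly when $B \otimes f$ is injective. In that case the Snake Lemma gives an exact sequence
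$$
0 \to \Coker(J \otimes f) \to \Coker(f) \to \Coker(B \otimes f) \to 0.
$$
The claim follows.
\end{proof}

Thus, if $\Hom_A(P_1,P_0)$ contains a $J$-adapted map, then its $J$-adapted maps are precisely its maps of maximal rank.

\begin{Lem}\label{lem:adapted}
For $M \in \md(A)$, the following are equivalent:
\begin{itemize}\itemsep2mm
\item[(i)] $M \in \cP(J)$;
\item[(ii)] The minimal presentation of $M$ is $J$-adapted;
\item[(iii)] $M$ is the cokernel of a $J$-adapted presentation.
\end{itemize}
If these hold, then $M^t$ is $\tau$-regular for all $t \ge 1$.
\end{Lem}

\begin{proof}
(i) $\implies$ (ii):
Let $f\df P_1 \to P_0$ be the minimal presentation. Since $J \otimes M = 0$, the map $J \otimes f$ is surjective and $\Tor_1^A(B,M) = 0$. We obtain an exact sequence
$$
0 \to B \otimes \Omega M \to B \otimes P_0 \to M \to 0,
$$
whose first term is a projective $B$-module. The surjection $B \otimes P_1 \to B \otimes \Omega M$ splits, and its kernel lies in the radical. So it is bijective, and $B \otimes f$ is injective.

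(ii) $\implies$ (iii) $\implies$ (i): This is immediate.

Direct powers of a $J$-adapted presentation are $J$-adapted. The last assertion now follows from Lemma~\ref{lem:bound} and Proposition~\ref{prop:BS}(i).
\end{proof}

\subsection{Construction of $J(\delta)$}
Let $\delta \in \Z^n$. The submodules of $DA$ on which $\bil{\delta,-}$ attains its maximum are closed under sums and intersections. Let $U$ be the smallest of them. Then $\bil{\delta,-}$ is positive on the non-zero factor modules of $U$, and it is non-positive on the submodules of $DA/U$. Hence $\Hom_A(U,DA/U) = 0$, so $U$ is a sub-bimodule of $DA$. We define the ideal $J(\delta)$ by
$$
U = D(A/J(\delta)).
$$

Fix an integer $m > \dim A$, and put $\delta^{\pm} := m\delta \pm \one$. The function $\bil{\delta^-,-}$ is maximal only at the smallest maximizer of $\bil{\delta,-}$, and $\bil{\delta^+,-}$ is maximal only at the largest one. Therefore
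\begin{equation}\label{eq:pm}
J(\delta^+) \subseteq J(\delta) = J(\delta^-)
\text{\quad and \quad}
\bil{\delta,D(A/J(\delta^+))} = \bil{\delta,D(A/J(\delta))}.
\end{equation}

\begin{Prop}\label{prop:ideal}
Let $J = J(\delta)$ and $B = A/J$, and let $t$ be sufficiently divisible.
\begin{itemize}\itemsep2mm
\item[(i)] A general presentation of weight $t\delta$ is $J$-adapted.
\item[(ii)] If the minimal presentation of $M$ has weight $\delta$, and if all direct powers of $M$ are $\tau$-regular, then $M \in \cP(J)$.
\item[(iii)] There is an exact sequence
\begin{equation}\label{eq:hecke}
0 \to B^t \to H \to H^- \to 0
\end{equation}
in which $H$ is general of weight $tm\delta$ and $H^-$ is general of weight $t\delta^-$.
\item[(iv)] A general module of weight $t\delta$ has annihilator $J$.
\end{itemize}
\end{Prop}

\begin{proof}
(i): By Proposition~\ref{prop:Fei} with $N = DA$, the cokernel of a general presentation has dimension $t\bil{\delta,DB}$. Apply Lemma~\ref{lem:bound}.

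(ii): Let $f$ be the minimal presentation of $M$. Then $f^{\oplus t}$ has maximal rank, so it is $J$-adapted by (i). Hence $f$ is $J$-adapted.

(iii): Choose $P_0,P_1$ with $[P_0]-[P_1] = t\delta^-$, and let $g\df P_1 \to P_0 \oplus A^t$ be general. Its weight is $tm\delta$, and its first component $f\df P_1 \to P_0$ is general as well. Both maps are $J$-adapted, by (i) and \eqref{eq:pm}. As $B \otimes f$ is injective, the Snake Lemma yields \eqref{eq:hecke} with $H = \Coker(g)$ and $H^- = \Coker(f)$.

(iv): The module $H$ is a $B$-module containing $B$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generic symmetry and Iwanaga-Gorenstein factor algebras}\label{sec:4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{Prop}\label{prop:generic}
Assume {\rm (S3)}. Let $J = J(\delta)$ and $B = A/J$.
\begin{itemize}\itemsep2mm
\item[(i)] For sufficiently divisible $t$, a general module of weight $t\delta$ belongs to $\cP(J) \cap \cI(J)$.
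\item[(ii)] $J$ is the ideal of a weight for $A^\op$.
\item[(iii)] $\Hom_A(J,B) = 0$ and $\Ext_A^1(B,B) = 0$.
\item[(iv)] $\idim({}_BB) \le 2$ and $\idim(B_B) \le 2$.
\end{itemize}
\end{Prop}

\begin{proof}
(i) and (ii):
Choose $t$ such that Proposition~\ref{prop:ideal}, and Proposition~\ref{prop:Fei} for the modules \eqref{eq:test}, apply to all multiples of $t$. Let $M$ be general of weight $t\delta$. Then $M \in \cP(J)$. For each $u \ge 1$, the module $M^u$ is $\tau$-regular and lies in $\cZ_{ut\delta}$.

Claim: $M^u$ is $\tau^-$-regular.

Proof: Let $X$ be general in $\cZ_{ut\delta}$. By (S3), it is both $\tau$-regular and $\tau^-$-regular, so $E(X) = E^-(X)$. Proposition~\ref{prop:Fei} gives $\hom_A(M^u,N) = \hom_A(X,N)$ for every $N$ in \eqref{eq:test}. By Lemma~\ref{lem:defect}, we get $E^-(M^u) = E(M^u) = c(M^u)$. $\square$

Let $\eta$ be the weight of the minimal presentation of the $A^\op$-module $DM$, and let $J'$ be the ideal of $\eta$. The claim and Proposition~\ref{prop:ideal}(ii) for $A^\op$ show that $M \in \cI(J')$.

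The module $M^u$ lies on the components $\cZ_{ut\delta}$ and $D\cZ_{u\eta}$. These are equal by Proposition~\ref{prop:BS}(ii). Take $u$ sufficiently divisible. By Proposition~\ref{prop:ideal}(iv) for $A$ and for $A^\op$, the annihilator of a general module in this component equals both $J$ and $J'$. Thus $J = J'$.

(iii) and (iv):
By (i), applied to $\delta$ and to $\delta^-$, we may assume that $H$ and $H^-$ in \eqref{eq:hecke} belong to $\cI(J)$. This gives $\Hom_A(J,B) = 0$ and $\idim({}_BB) \le 2$. The space $\Ext_A^1(B,B)$ is a quotient of $\Hom_A(J,B)$, so it vanishes. By (ii), the same argument applies to $A^\op$ and yields $\idim(B_B) \le 2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Periodicity over selfinjective algebras}\label{sec:5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $A$ is selfinjective and satisfies (S3). On $\underline{\md}(A)$ we have $\tau \cong \nu\Omega^2 \cong \Omega^2\nu$, see \cite[Chapter~IV]{ARS97}. Consider the triangle autoequivalence
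$$
\Phi := \nu\Omega^4 \cong \tau\Omega^2 \cong \nu^{-1}\tau^2.
$$
The corresponding functor for $A^\op$ is $D\Phi^{-1}D$. The Auslander-Reiten formula gives
\begin{equation}\label{eq:AR}
\Ext_A^2(X,Y) \cong D\underline{\Hom}_A(Y,\tau\Omega X) \cong D\!\Ext_A^1(Y,\Phi X).
\end{equation}

We also apply $\Phi$ to modules. Write $M = M_0 \oplus P$, where $P$ is projective and $M_0$ has no non-zero projective direct summand. Then we put $\Phi M := \nu^{-1}\tau^2M_0 \oplus P$.

\subsection{The local factor algebras}
For a vertex $i$, let $L(i) := A/A(1-e_i)A$. This local algebra is $1$-Iwanaga-Gorenstein by Proposition~\ref{prop:BS}(iii), and hence selfinjective.

\begin{Lem}\label{lem:L}
We have $\Phi L(i) \cong L(i)$.
\end{Lem}

\begin{proof}
Put $L := L(i)$ and $e := 1-e_i$. We may assume that $L$ is not a projective $A$-module. The modules annihilated by $e$ are closed under extensions, so
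$$
\Ext_A^1(L,S(i)) = 0 = \Ext_A^1(S(i),L).
$$
Thus the minimal presentations of $L$ have the form
$$
P'' \to P(i) \to L \to 0
\text{\quad and \quad}
0 \to L \to I(i) \to \nu P'
$$
with $P',P'' \in \add(Ae)$. Put $C := \tau^-L$ and $C' := \Omega^2L$. These modules are indecomposable and not projective.

The module $C$ is a factor module of $P'$, so $\Hom_A(C \oplus Ae,L) = 0$. This says that $E(C \oplus Ae) = 0$. The orbit of $C \oplus Ae$ is therefore dense in a component from $\irr^\tau(A)$. Now (S3) gives $E^-(C \oplus Ae) = 0$.

We also have $E^-(C' \oplus Ae) = 0$. Indeed, $\tau^-(C' \oplus Ae) \cong \nu^{-1}L$, the module $C'$ embeds into $P''$, and
$$
\Hom_A(\nu^{-1}L,Ae) \cong \Hom_A(L,\nu(Ae)) = 0.
$$

So $P(i)$, $C$ and $C'$ each complete $Ae$ to a $\tau^-$-tilting module. By the dual of \cite[Theorem~2.18]{AIR14}, there are at most two such completions. Hence $C \cong C'$, which means $L \cong \tau\Omega^2L$.
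\end{proof}

Call a module \emph{sign-coherent} if it has no non-zero projective direct summand, and if the two terms of its minimal presentation have no non-zero common direct summand.

\begin{Lem}\label{lem:top}
For the modules $X$ such that $X$ and $\Phi X$ are sign-coherent, there are isomorphisms
$$
\Hom_A(\Phi X,S(i)) \cong \Hom_A(X,S(i))
$$
which are natural with respect to morphisms in $\underline{\md}(A)$.
\end{Lem}

\begin{proof}
Let $L := L(i)$, and let $X$ be sign-coherent. Then $L \otimes_A X$ is a free $L$-module, possibly zero. So $\Hom_A(X,L)$ is free over the local algebra $\End_A(L)$. The projection $L \to S(i)$ induces a surjection
$$
\Hom_A(X,L) \to \Hom_A(X,S(i))
$$
whose kernel is the radical of this free module.

A map $X \to L$ which factors through a projective module factors through the projective cover $P(i) \to L$. No map $X \to P(i)$ is surjective, so every such map lies in the kernel. We obtain a natural isomorphism
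$$
\Hom_A(X,S(i)) \cong \underline{\Hom}_A(X,L)\big/\rad\bigl(\underline{\End}_A(L)\bigr)\,\underline{\Hom}_A(X,L).
$$
By Lemma~\ref{lem:L}, the equivalence $\Phi$ induces an automorphism of $\underline{\End}_A(L)$ and a compatible natural isomorphism $\underline{\Hom}_A(X,L) \cong \underline{\Hom}_A(\Phi X,L)$. This proves the lemma.
\end{proof}

\subsection{General modules}

\begin{Lem}\label{lem:general}
Let $M$ be a general module in a component $\cZ \in \irr^\tau(A)$. Then the following hold:
\begin{itemize}\itemsep2mm
\item[(i)] $\Phi M$ is $\tau$-regular, and $M_0$ and $\Phi M_0$ are sign-coherent;
\item[(ii)] The minimal presentations of $M$ and $\Phi M$ have isomorphic terms.
\end{itemize}
\end{Lem}

\begin{proof}
(i): We use Proposition~\ref{prop:DF}(i) and its dual repeatedly. The minimal presentation $f\df P_1 \to P_0$ of $M = M_0 \oplus P$ is general. Hence $\nu f$ is general in $\Hom_A(\nu P_1,\nu P_0)$. Its kernel $\tau M_0$ is therefore general in a component from $\irr^{\tau^-}(A) = \irr^\tau(A)$. The map $\nu f$ has maximal rank and has $0 \to \nu P$ as a direct summand. So $\Hom_A(\tau M_0,\nu P) = 0$, or equivalently $\Hom_A(P,\tau M_0) = 0$.

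The minimal presentation $f'\df P_1' \to P_0'$ of $\tau M_0$ is general. Every $h\df P \to P_0'$ factors through $f'$, so $(f',h) \cong f' \oplus (P \to 0)$. Thus this direct sum is, up to isomorphism, general in $\Hom_A(P_1' \oplus P,P_0')$. Applying $\nu$ again, we see that $\tau^2M_0 \oplus \nu P$ is general in a component from $\irr^{\tau^-}(A) = \irr^\tau(A)$.

The functor $\nu^{-1}$ is the twist by an automorphism of $A$. Hence $\Phi M$ is general in a component from $\irr^\tau(A)$ as well. Now (i) follows from Proposition~\ref{prop:DF}(ii).

(ii): By Lemma~\ref{lem:top}, the modules $M_0$ and $\Phi M_0$ have isomorphic tops. This settles the terms in degree $0$.

The terms in degree $1$ are determined by the tops of the transposes $D\tau M_0$ and $D\tau\Phi M_0$. These $A^\op$-modules are sign-coherent, and the functor $\Phi$ for $A^\op$ sends the second one to the first one. Lemma~\ref{lem:top} for $A^\op$ shows that their tops are isomorphic.
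\end{proof}

\subsection{The factor algebras $A/J(\delta)$}

\begin{Thm}\label{thm:periodic}
Let $J = J(\delta)$ and $B = A/J$. Then $\Phi B \cong B$ and $\Phi (DB) \cong DB$ in $\underline{\md}(A)$.
\end{Thm}

\begin{proof}
Take the sequence \eqref{eq:hecke}, with $H$ and $H^-$ general in the sense of Lemma~\ref{lem:general}. Write $H^- = H_0^- \oplus P$. Since $P$ is projective, the surjection $H \to H^-$ is the direct sum of the identity of $P$ and a surjection
$$
(g_0,g_1)\df H_0 \oplus P' \to H_0^-.
$$
Here $P'$ is projective, and $H_0$ has no non-zero projective direct summand.

Let $h_0\df \Phi H_0 \to \Phi H_0^-$ be a homomorphism representing $\Phi(g_0)$. By Lemma~\ref{lem:top}, the cokernels of $\tp(h_0)$ and $\tp(g_0)$ are isomorphic. The latter is a factor module of $P'$. So there is some $h_1\df P' \to \Phi H_0^-$ such that $(h_0,h_1)$ is surjective. Adding the identity of $P$, we get an exact sequence
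$$
0 \to W \to \Phi H \to \Phi H^- \to 0.
$$
As $\Phi$ is a triangle functor, we have $W \cong \Phi(B^t)$ in $\underline{\md}(A)$.

Claim: $W \cong B^t$.

Proof: The minimal presentation of $H$ is $J$-adapted. By Lemma~\ref{lem:general}, the minimal presentation of $\Phi H$ has the same terms and has maximal rank, so it is $J$-adapted too. Thus $\Phi H$ is a $B$-module of projective dimension at most one, with the same class in $K_0(\proj B)$ as $H$. The same holds for $\Phi H^-$ and $H^-$.

It follows that $\pdim_B(W) \le 1$ and $[W] = [B^t]$ in $K_0(\proj B)$. Hence there is an exact sequence
$$
0 \to T \xrightarrow{w} T \oplus B^t \to W \to 0
$$
with $T$ a projective $B$-module. By Proposition~\ref{prop:generic}(iii), we have
$$
\Ext_B^1(W,W) \subseteq \Ext_A^1(W,W) \cong \Ext_A^1(B^t,B^t) = 0.
$$
Consider the orbit of $w$ in $\Hom_B(T,T \oplus B^t)$ under the automorphisms of the two terms. The differential of the orbit map has cokernel $\Ext_B^1(W,W)$, so this orbit is dense. The split monomorphisms form a non-empty open subset. Therefore $w$ splits, and $W \cong B^t$. $\square$

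By the Krull-Remak-Schmidt Theorem, we get $\Phi B \cong B$ in $\underline{\md}(A)$. By Proposition~\ref{prop:generic}(ii), this also applies to the $A^\op$-module $B$. Dualizing gives $\Phi^{-1}(DB) \cong DB$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Pointwise symmetry for selfinjective algebras}\label{sec:6}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{Thm}\label{thm:PI}
Let $A$ be a selfinjective algebra satisfying {\rm (S3)}. For $J = J(\delta)$, we have $\cP(J) = \cI(J)$.
\end{Thm}

\begin{proof}
By Proposition~\ref{prop:generic}(ii) and duality, it is enough to show $\cP(J) \subseteq \cI(J)$. Let $B := A/J$ and $M \in \cP(J)$, and choose a projective resolution
\begin{equation}\label{eq:res}
0 \to T_1 \to T_0 \to M \to 0
\end{equation}
over $B$.

Claim 1: $\Hom_A(J,M) = 0$.

Proof: By \eqref{eq:AR}, Theorem~\ref{thm:periodic} and Proposition~\ref{prop:generic}(iii), we have
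$$
\Ext_A^1(J,B) \cong \Ext_A^2(B,B) \cong D\!\Ext_A^1(B,B) = 0
$$
and $\Hom_A(J,B) = 0$. Now apply $\Hom_A(J,-)$ to \eqref{eq:res}. $\square$

Claim 2: $\Ext_B^2(DB,M) = 0$.

Proof: Since $J \otimes_A M = 0$, formula \eqref{eq:AR} and Theorem~\ref{thm:periodic} give
$$
\Ext_A^2(DB,M) \cong D\!\Ext_A^1(M,DB) \cong \Tor_1^A(B,M) = 0.
$$
Choose an exact sequence $0 \to V \to B^s \to DB \to 0$. It induces an exact sequence
$$
\Ext_A^1(B^s,M) \to \Ext_A^1(V,M) \to \Ext_A^2(DB,M).
$$
The first term vanishes by Claim~1, and the last term vanishes as well. Therefore
$$
\Ext_B^2(DB,M) \cong \Ext_B^1(V,M) \subseteq \Ext_A^1(V,M) = 0. \quad \square
$$

Proposition~\ref{prop:generic}(iv) and \eqref{eq:res} show that $\idim_B(M) \le 2$. So $\Ext_B^2(-,M)$ sends monomorphisms to epimorphisms. Every $B$-module embeds into a direct power of $DB$. Claim~2 now gives $\Ext_B^2(-,M) = 0$. Thus $M \in \cI(J)$.
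\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
(i) $\implies$ (iii): By Proposition~\ref{prop:ideal}(ii), we have $M \in \cP(J(\delta))$ for some $\delta$. Apply Theorem~\ref{thm:PI}.

(iii) $\implies$ (i): This is Lemma~\ref{lem:adapted}.

(ii) $\iff$ (iii): This is dual.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main2}]
Clearly (S2) implies (S3). Assume (S3). By Proposition~\ref{prop:BS}(i) and the additivity of maximal ranks, the direct powers of a $\tau$-regular module are $\tau$-regular. Injective $A$-modules are projective, so the same holds for $\tau^-$-regular modules. Now (S2) follows from Theorem~\ref{thm:main1}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A partial answer for arbitrary algebras}\label{sec:7}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{thm:main4}]
Let $f\df P_1 \to P_0$ be the minimal presentation of $M$, and let $\delta$ be its weight. Then $\cZ = \cZ_\delta$. Let $f' \in \Hom_A(P_1,P_0)$ be general, and put $M' := \Coker(f')$. The modules $M$ and $M'$ have the same dimension vector. So \eqref{eq:E}, the observation following it, and our hypothesis give
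$$
E(f,M') = 0 = E(f',M).
$$
By Proposition~\ref{prop:DF}(iii), all direct powers of $M$ are $\tau$-regular. Put
$$
J := J(\delta), \qquad J^+ := J(\delta^+), \qquad B := A/J, \qquad B^+ := A/J^+.
$$
Then $f$ is $J$-adapted by Proposition~\ref{prop:ideal}(ii). It is also $J^+$-adapted, by \eqref{eq:pm} and Lemma~\ref{lem:bound}. Below, $t$ is large and sufficiently divisible.

Claim 1: $\Hom_A(J,M) = 0$.

Proof: Put $T_j := B \otimes P_j$, and regard $T_1$ as a submodule of $T_0$, so that $M = T_0/T_1$. Take the sequence \eqref{eq:hecke} with $H^- \in \cI(J)$. Since $E(f,(M')^{tm}) = 0$ and $H$ is general, semicontinuity gives $E(f,H) = 0$.

Choose a split monomorphism $T_1 \to B^t$ with retraction $\rho$. The composite $T_1 \to B^t \subseteq H$ extends to a map $\varphi\df T_0 \to H$, which induces a map $\psi\df M \to H^-$. The map
$$
\varphi^{-1}(B^t) \to T_0, \qquad x \mapsto x - \rho\varphi(x)
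$$
has kernel $T_1$. So it embeds $\Ker(\psi)$ into $T_0$. We have $\Hom_A(J,H^-) = 0$, and $\Hom_A(J,T_0) = 0$ by Proposition~\ref{prop:generic}(iii). The claim follows. $\square$

Claim 2: $\idim_{B^+}(M) \le 1$.

Proof: The presentation $g_0 := (f')^{\oplus tm} \oplus (0 \to A^t)$ has weight $t\delta^+$. It satisfies $E(g_0,M) = 0$, and its cokernel maps onto $M$.

Consider the presentations $g$ with the same terms as $g_0$ such that $E(g,M) = 0$. They form an open set, over which the spaces $\Hom_A(\Coker(g),M)$ form a vector bundle. Surjectivity is an open condition on this bundle. Hence there is an exact sequence
$$
0 \to X \to H^+ \to M \to 0
$$
with $H^+$ general of weight $t\delta^+$.

By Proposition~\ref{prop:generic}(i), we have $H^+ \in \cP(J^+) \cap \cI(J^+)$. Thus $\pdim_{B^+}(X) \le 1$, and Proposition~\ref{prop:generic}(iv) gives $\idim_{B^+}(X) \le 2$. Together with $\idim_{B^+}(H^+) \le 1$, this proves the claim. $\square$

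The space $\Ext_{B^+}^1(B,M)$ is a quotient of $\Hom_A(J/J^+,M)$, which is zero by Claim~1. Therefore $\Hom_{B^+}(B,-)$ turns an injective resolution $0 \to M \to I_0 \to I_1 \to 0$ over $B^+$ into an injective resolution over $B$. So $\idim_B(M) \le 1$, and $M \in \cI(J)$. By the dual of Lemma~\ref{lem:adapted}, the module $M$ is $\tau^-$-regular.
\end{proof}

\end{document}
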